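\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\qp}{{\mathbb Q_p}}
\newcommand{\zp}{{\mathbb Z_p}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ki}{{K_\infty}}
\newcommand{\hki}{{\widehat{K_\infty}}}
\newcommand{\gi}{{G_{K_\infty}}}
\newcommand{\gam}{{\Gamma_K}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
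\newcommand{\Ainf}{\mathbf A_{\inf}}
\newcommand{\B}{\mathbf B}
\newcommand{\OB}{\mathcal O\mathbf B}
\newcommand{\OC}{\mathcal OC}
\newcommand{\bS}{\mathbf S}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ban}[1]{\langle #1\rangle}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\cRH}{\mathcal{RH}}
\newcommand{\UU}{\mathbb U}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[De Rham rigidity over general valuation fields]{On the $p$-adic Riemann--Hilbert correspondence and de Rham rigidity over general valuation fields}
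\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete non-archimedean extension of $\qp$, with arbitrary real value group and arbitrary residue field. We show that the de Rham period ring of $K$ is nonzero exactly when $K$ is arithmetic in the sense of He. In that case, $\B_\dR^+$-representations of $G_K$ are equivalent to equivariant integrable $t$-connections over $\ki[[t]]$, and Hodge--Tate (resp.\ de Rham) rigidity holds along an extension $L/K$ if and only if $L$ is arithmetic. This gives the exact range of validity of a theorem of Gao, who treated discretely valued fields whose residue fields have finite $p$-bases. We also extend the rigidity theorem of Liu--Zhu from classical points to all points with arithmetic residue field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}

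Let $K$ be a \emph{valuation field}, by which we always mean an extension of $\qp$ that is complete for a real-valued absolute value extending the $p$-adic one. Such fields occur as the completed residue fields of rigid analytic varieties, so a $p$-adic local system gives representations of many groups $G_K$.

Gao \cite{Gao} proved that the Fontaine modules $D_\HT$ and $D_\dR$ commute with base change along $K\into L$, provided that both fields are discretely valued and both residue fields have finite $p$-bases. In particular, being Hodge--Tate or de Rham can then be tested after restriction to $G_L$; this is called \emph{rigidity}. We remove both hypotheses, and determine exactly for which $L$ the statement is true.

\begin{notation}
Let $C$ be the completion of an algebraic closure $\overline K$, and let $G_K=\Gal(\overline K/K)$. Put $\ki=K(\mu_{p^\infty})$ and $\gam=\Gal(\ki/K)$. Given an isometric embedding $K\into L$ of valuation fields, we fix an extension to algebraic closures. It induces $C\into C_L$ and $G_L\to G_K$. The period rings $\OB_\dR$, $\OB_\HT$ and the functors $D_{\dR,K}$, $D_{\HT,K}$ are defined in \S\ref{secrings}. They are those of \cite{Gao} for the fields considered there.
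\end{notation}

\begin{defn}[He \cite{He}]
A valuation field $K$ is \emph{arithmetic} if the torsion submodule of $\Omega^1_{\cO_K/\zp}$ is killed by a power of $p$.
\end{defn}

This is equivalent to $C(1)^{G_K}=0$ (Prop.~\ref{proparith}). All discretely valued fields are arithmetic, whatever their residue fields. So are many others, such as Gauss extensions of these in any set of variables with any radii (Example~\ref{exarith}).

\begin{theorem}\label{thmrigid}
(cf.\ \S\ref{subsecbc} and \S\ref{subsecsharp}.) Let $K\into L$ be an embedding of valuation fields, with $K$ arithmetic. Let $*$ be either $\HT$ or $\dR$. The following are equivalent.
\begin{enumerate}
\item $L$ is arithmetic.
\item For every $V\in\Rep_{G_K}(\qp)$, the natural map
\[D_{*,K}(V)\otimes_KL\to D_{*,L}(V|_{G_L})\]
is an isomorphism.
\item For every $V\in\Rep_{G_K}(\qp)$, $V$ is Hodge--Tate (if $*=\HT$), resp.\ de Rham (if $*=\dR$), if and only if $V|_{G_L}$ is so.
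\item Every $V\in\Rep_{G_K}(\qp)$ such that $V\otimes C_L$ is a trivial $C_L$-representation of $G_L$ is Hodge--Tate.
\end{enumerate}
When they hold, the map in (2) is a graded, resp.\ filtered, isomorphism. Moreover (2) and (3) then hold for all $C$-representations, resp.\ all $\B_\dR^+$-representations.
\end{theorem}

\begin{remark}
We place the theorem among earlier results.
\begin{enumerate}
\item For discretely valued fields with finite $p$-bases, Item (3) for the perfection $K\into K^{\mathrm{pf}}$ is due to Morita \cite{Mor10}, and Items (2) and (3) for all embeddings are the main application in \cite{Gao}. Ohkubo \cite{Ohk13} constructed period rings, and proved the $p$-adic monodromy theorem, for discretely valued fields with arbitrary residue field. We do not use his rings.
\item For arithmetic $K$, He \cite[Thm.~1.4]{He} computed the groups $H^q(G_K,C(n))$, extending work of Tate and Hyodo. This is the closest earlier work in our generality, and our cohomological input is a uniform version of his.
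\item If $L$ is not arithmetic, then its period rings are zero (Prop.~\ref{propgraded}). Item (4), which does not mention these rings, shows that a different choice of period rings would not restore rigidity; see also Rem.~\ref{remsharp}. The failure can occur even when $G_L\to G_K$ is surjective (Example~\ref{exsurj}).
\end{enumerate}
\end{remark}

Liu and Zhu \cite{LZ17} showed that a local system on a connected smooth rigid variety is de Rham as soon as it is so at one classical point. We extend this as follows.

\begin{theorem}\label{thmpoints}
(cf.\ \S\ref{subsecpoints}.) Let $X$ be a smooth rigid analytic variety over a finite extension of $\qp$, and let $\mathbb L$ be a $\zp$-local system on $X$. Let $x\in X$ be a rank one point whose completed residue field $L$ is arithmetic. Then the fibre at $x$ of the vector bundle $D_\dR(\mathbb L)$ is $D_{\dR,L}(\mathbb L_x[1/p])$. In particular, if $X$ is connected, then $\mathbb L$ is de Rham if and only if $\mathbb L_x[1/p]$ is de Rham.
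\end{theorem}

Both theorems come from a Riemann--Hilbert correspondence. For $1\le n\le\infty$, with the convention $t^\infty=0$, put
\[\B_n=\B_\dR^+/t^n,\qquad \bS_n=\ki[[t]]/t^n.\]
Let $\MIC_\gam(\bS_n)$ be the category of finite free $\bS_n$-modules with a continuous semi-linear $\gam$-action and an equivariant integrable $t$-connection (Def.~\ref{defMIC}). For $n=1$, these are equivariant Higgs modules over $\ki$.

\begin{theorem}\label{thmintroRH}
(cf.\ Thm.~\ref{thmRH}.) Let $K$ be arithmetic. For $1\le n\le\infty$, there is a rank preserving tensor equivalence
\[\RH:\Rep_{G_K}(\B_n)\xrightarrow{\ \simeq\ }\MIC_\gam(\bS_n).\]
It commutes with reduction modulo powers of $t$, and with base change along every embedding of arithmetic fields.
\end{theorem}

\begin{remark}
Let us indicate the origins of this statement and of its proof.
\begin{enumerate}
\item For the fields of \cite{Gao}, the cases $n=1$ and $n=\infty$ recover the decompleted Simpson and Riemann--Hilbert functors constructed there, and show that they are equivalences once the connection is retained. Equivalences of this shape for smooth rigid varieties over discretely valued fields with perfect residue field are due to Min--Wang \cite{MW} for $n=1$ and to Gao--Min--Wang \cite{GMW} in general.
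\item The d\'evissage in $t$ follows \cite{Fon04,LZ17,Gao}, and the computation of the cohomology of $\OC$ follows Hyodo \cite{Hyo89}. The use of the $\gam$-action to force unipotence is Grothendieck's argument, as in \cite{Bri03,LZ17}. Prop.~\ref{propabelian} is a form of Faltings' local correspondence for small representations \cite{Fal05}.
\end{enumerate}
\end{remark}

The proof in \cite{Gao} rests on Brinon's Sen theory for the $p$-adic Lie extension attached to a finite $p$-basis. A general $K$ has no such extension, and its module of continuous differentials is a Banach space that may be infinite dimensional. We use two substitutes. First, bounded torsion determines the graded pieces of the period ring without any coordinates. Second, the integral comparison between differentials and Galois cohomology holds up to constants that are \emph{independent of the field}. We can therefore make a representation small by a finite extension and then treat it by successive approximation.

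\subsection{Structure of the paper}
Arithmetic fields are discussed in \S\ref{secarith}, and their period rings in \S\ref{secrings}. The Sen theory that we need is in \S\ref{secsen}. We construct the correspondences in \S\ref{secRH} and deduce the rigidity theorems in \S\ref{secrigid}. The appendix proves the uniform cohomological bound.

\subsection{Notations and conventions}

\begin{notation}
We fix compatible primitive $p^n$-th roots of unity $\zeta_n$. They define $\varepsilon\in\cO_C^\flat$ and $t=\log[\varepsilon]$. We write $K_n=K(\zeta_n)$, and $\chi$ for the cyclotomic character. If a field $F$ contains all $\zeta_n$ and $u\in F^\times$, then $\kappa_u:G_F\to\zp$ is given by $g(u^{1/p^n})=\zeta_n^{\kappa_u(g)}u^{1/p^n}$. The category $\Rep_G(R)$ consists of finite free $R$-modules with continuous semi-linear $G$-action. Group cohomology is continuous. We use freely the Ax--Sen--Tate theorem, for instance $C^\gi=\hki$.
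\end{notation}

\subsubsection{Banach spaces}\label{convban}
For a $\zp$-module $N$, let $\ban N$ be the Banach space obtained by $p$-adically completing $N/N[p^\infty]$ and inverting $p$. This functor is exact on short exact sequences of modules with bounded torsion. Torsion-free $\cO_K$-modules are flat. Hence $\ban{N\otimes_{\cO_K}N'}=\ban N\hot_K\ban{N'}$, and $-\hot_KB$ preserves short exact sequences of Banach spaces. Put
\[\Omega_{\cO_K}=\Omega^1_{\cO_K/\zp},\qquad \hO^q_K=\ban{\textstyle\bigwedge^q\Omega_{\cO_K}},\qquad \Sigma^m=\ban{\Sym^m\Omega_{\cO_K}}.\]
Since $dx=d(1+x)$, the module $\Omega_{\cO_K}$ is generated by the $\dlog u$ with $u\in\cO_K^\times$.

\subsubsection{Unions of Banach spaces}
Several spaces below are given as increasing unions $Q=\bigcup_mQ_m$ of Banach representations, which we call their \emph{levels}. We set $Q\hot B=\bigcup_mQ_m\hot B$ and $H^q(G,Q)=\varinjlim H^q(G,Q_m)$. A surjection of Banach spaces has a continuous section, so a union of short exact sequences of levels gives a long exact sequence of cohomology.

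\section{Arithmetic fields}\label{secarith}

In this section we characterize arithmetic fields in several ways and give examples.

\subsection{Differentials of valuation rings}

We use the following results of Gabber--Ramero \cite[Thms.~6.5.8, 6.5.20, Props.~6.6.2, 6.6.6]{GR03}. Item (2) also uses Fontaine's computation of $\Omega_{\overline{\mathbb Z}_p/\zp}$ in \cite{Fon82}.

\begin{prop}\label{propGR}
Let $E\subset E'$ be rank one valued fields over $\qp$, not necessarily complete.
\begin{enumerate}
\item The sequence $0\to\cO_{E'}\otimes\Omega_{\cO_E}\to\Omega_{\cO_{E'}}\to\Omega_{\cO_{E'}/\cO_E}\to0$ is exact.
\item The torsion submodule of $\Omega_{\cO_{\overline E}}$ is generated by the $\dlog\zeta_n$, and the annihilator of $\dlog\zeta_n$ is generated by $p^n/(\zeta_1-1)$. Thus this submodule is isomorphic to $(\overline E/(\zeta_1-1)^{-1}\cO_{\overline E})(1)$.
\item If $E$ is henselian and $\Omega_{\cO_{\overline E}/\cO_E}=0$, then $\widehat E$ is perfectoid, and $H^q(G_E,\cO_{\overline E})$ is killed by the maximal ideal of $\cO_E$ for $q>0$.
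\end{enumerate}
\end{prop}

\begin{lemma}\label{lemdiff}
Let $E'/E$ be a finite extension of valuation fields.
\begin{enumerate}
\item $\Omega_{\cO_{E'}/\cO_E}$ is killed by a power of $p$.
\item Suppose that $E'=E(s)$ with $s^{p^n}\in\cO_E^\times$, and that every $a\in\cO_{E'}$ killing $\Omega_{\cO_{E'}/\cO_E}$ satisfies $|a|\le\rho|p^n|$. Let $y\in E'$. Then $\Tr_{E'/E}(y)\in\cO_E$ if $|y|<(\rho|p^n|)^{-1}$, and $y\in\cO_E[s]$ if $|y|<\rho^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak c=\{y:\Tr(y\cO_{E'})\subset\cO_E\}$ and $\delta^{-1}=\sup_{y\in\mathfrak c}|y|$. Let $\pi=1$ if $E$ is discretely valued, and let $\pi$ be any nonzero element of the maximal ideal of $\cO_E$ otherwise. Choose a basis $e_i\in\cO_{E'}$ of $E'/E$ whose determinant has nearly maximal absolute value. By Cramer's rule we can arrange $\pi\cO_{E'}\subset\bigoplus\cO_Ee_i$. The dual basis then satisfies $\pi e_i^*\in\mathfrak c$.

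The element $\sum e_i\otimes e_i^*$ is the diagonal idempotent of $E'\otimes_EE'$. If $|a|\le|\pi|\delta$, then $\sum e_i\otimes ae_i^*$ lies in $\cO_{E'}\otimes_{\cO_E}\cO_{E'}$, kills the diagonal ideal $I$, and is congruent to $a$ modulo $I$. So $a$ kills $I/I^2=\Omega_{\cO_{E'}/\cO_E}$, which proves (1).

In (2), varying $\pi$ gives $\delta\le\rho|p^n|$, so $\mathfrak c$ contains every $y$ with $|y|<(\rho|p^n|)^{-1}$. Let $f$ be the minimal polynomial of $s$. Then $|f'(s)|\ge|p^n|$, and Euler's formula for the dual of $\cO_E[s]$ gives $f'(s)\mathfrak c\subset\cO_E[s]$. Both assertions follow.
\end{proof}

\subsection{Characterizations and examples}

\begin{lemma}\label{lemlog}
Let $K$ be a valuation field and $\psi:G_K\to1+p^2\cO_K$ a continuous character. Then $C(\psi)$ is trivial if and only if $\log\psi$ is zero in $H^1(G_K,C)$.
\end{lemma}
\begin{proof}
Both conditions can be tested on an open subgroup, by Hilbert 90 and by corestriction. We have $C^\times=\overline K^\times(1+p^2\cO_C)$ and $C=\overline K+p^2\cO_C$. So the conditions say that, on some open subgroup, $\psi$ is a coboundary in $1+p^2\cO_C$, resp.\ $\log\psi$ is a coboundary in $p^2\cO_C$. The logarithm identifies these two Galois modules.
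\end{proof}

The implication (1)$\Rightarrow$(2) below is due to He, cf.\ \cite[1.8]{He}.

\begin{prop}\label{proparith}
For a valuation field $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is arithmetic.
\item $\gam$ is infinite, and $p^c\cO_\ki\subset\cO_K[\mu_{p^\infty}]$ for some $c$.
\item $\log\chi$ is nonzero in $H^1(G_K,C)$.
\item $C(1)^{G_K}=0$.
\end{enumerate}
If they hold, then $k=K\cap\qp(\mu_{p^\infty})$ is finite over $\qp$, $\gam=\Gal(k_\infty/k)$, and
\begin{equation}\label{eqtensor}
\hki=K\hot_k\widehat{k_\infty}.
\end{equation}
If they fail, then every $\dlog\zeta_n$ lies in $\cO_{\overline K}\otimes\Omega_{\cO_K}$.
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2). Let $p^e$ kill the torsion of $\Omega_{\cO_K}$. If $a$ kills $\Omega_{\cO_{K_n}/\cO_K}$, then $a\dlog\zeta_n$ is a torsion element of $\cO_{K_n}\otimes\Omega_{\cO_K}$, so it is killed by $p^e$. By Prop.~\ref{propGR}(2), $|a|\le p^{e+1}|p^n|$. Lem.~\ref{lemdiff} shows that the tower $(K_n)$ does not stabilize, and that $c=e+2$ works.

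(2)$\Rightarrow$(3). The group $\gam$ is open in $\mathbb Z_p^\times$, so $k/\qp$ is finite and $\ki=K\otimes_kk_\infty$. As $\cO_K\otimes_{\cO_k}\cO_{k_\infty}=\cO_K[\mu_{p^\infty}]$, we obtain \eqref{eqtensor}. Tate's normalized trace $\widehat{k_\infty}\to k$ \cite{Tat67} then gives a $K$-linear equivariant projection $\hki\to K$. If $\log\chi$ were the coboundary of $w\in C$, then $w$ would lie in $\hki$, and projecting would give $\log\chi=0$.

(3)$\Rightarrow$(4) is Lem.~\ref{lemlog}, applied to $K_2$.

(4)$\Rightarrow$(1). Suppose the torsion submodule $T$ of $\Omega_{\cO_K}$ is unbounded. By Prop.~\ref{propGR}, $\cO_{\overline K}\otimes T$ is an unbounded submodule of $(\overline K/(\zeta_1-1)^{-1}\cO_{\overline K})(1)$, hence is all of it. This gives the last assertion. By faithful flatness $T$ is divisible. Its Tate module is therefore a nonzero subgroup of $C(1)^{G_K}$.
\end{proof}

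\begin{example}\label{exarith}
\begin{enumerate}
\item By condition (3), closed subfields and finite extensions of arithmetic fields are arithmetic.
\item A discretely valued field is finite over one with uniformizer $p$. The latter satisfies (2) with $c=0$, by Eisenstein's criterion.
\item The inclusion in (2) says that the coordinates of $y\in K_n$ in the power basis of $\zeta_n$ are bounded by a fixed multiple of $|y|$. This passes, coefficient by coefficient, to the Gauss norm on $K[T_i]_{i\in I}$ with any radii $r_i>0$, and then to the completed fraction field. So such Gauss extensions of arithmetic fields are arithmetic. In particular, points of type 2 or 3 on a curve over an arithmetic field have arithmetic completed residue fields.
\item The completion of an algebraic extension of $\qp$ is either arithmetic or perfectoid \cite[Prop.~1.6]{He}. This dichotomy goes back to Coates--Greenberg \cite{CG96}.
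\end{enumerate}
\end{example}

\begin{example}\label{exsurj}
Let $G=G_\qp$ act on functions on $\mathbb Z_p^\times$ by $(gf)(x)=f(\chi(g)^{-1}x)$. Choose a $\zp$-basis $(X_i)$ of the locally constant $\zp$-valued functions. Then $G$ acts diagonally on $E=\overline{\mathbb Q}_p(X_i)$, with open stabilizers and preserving the Gauss norm. Let $L$ be the completion of $E^G$. By Galois descent, $\widehat E$ is the completion of $L\overline{\mathbb Q}_p$, and $\Gal(L\overline{\mathbb Q}_p/L)=G$. So $G_L\to G_\qp$ is surjective. The identity function is a uniform limit of locally constant ones, and it gives a nonzero $f\in\widehat E$ with $gf=\chi(g)^{-1}f$. Hence $L$ is not arithmetic.
\end{example}

\section{Fontaine rings and Fontaine modules}\label{secrings}

In this section we define period rings for every valuation field and find their structure.

\subsection{Fontaine rings}

\begin{defn}
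Let $\Ainf=W(\cO_C^\flat)$, and let $\xi$ generate the kernel of $\theta:\Ainf\to\cO_C$. Put $R=\cO_K\otimes_\zp\Ainf$ and $J=\ker(R\to\cO_C)$. Define
\[\OB_\dR^+=\varprojlim_m\ban{R/J^m},\qquad \fil^m=\ker(\OB_\dR^+\to\ban{R/J^m}),\qquad \gr^m=\fil^m/\fil^{m+1}.\]
This is a filtered algebra over $K$ and over $\B_\dR^+$, and $G_K$ acts continuously on each $\ban{R/J^m}$. As in \cite{DLLZ,Gao}, let $\Fil^0\OB_\dR$ be the $t$-adic completion of the subring $\sum_{m\ge0}t^{-m}\fil^m$ of $\OB_\dR^+[1/t]$. Put
\[\OB_n=\Fil^0\OB_\dR/t^n,\quad \OC=\OB_1,\quad \OB_\dR=\OB_\infty[1/t],\quad \OB_\HT=\bigoplus_{j\in\mathbb Z}\OC(j),\]
and $\Fil^j\OB_\dR=t^j\OB_\infty$. These rings are functorial in $(K,\overline K)$.
\end{defn}

\begin{prop}\label{propgraded}
\begin{enumerate}
\item If $K$ is arithmetic, then $\fil^a/\fil^b=\ban{J^a/J^b}$ for $a\le b$, and there are exact sequences of Banach representations
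\[0\to\gr^{m-1}(1)\xrightarrow{\ t\ }\gr^m\to C\hot_K\Sigma^m\to0.\]
\item If $K$ is not arithmetic, then $\OB_\dR=\OB_\HT=0$.
\end{enumerate}
\end{prop}
\begin{proof}
The field $K$ is a filtered union of smooth $\qp$-algebras $S$. Since $S\otimes C$ is smooth over $C$, the kernel of $S\otimes\Ainf[1/p]\to C$ is a maximal ideal, locally generated by a regular sequence beginning with $\xi$. Put $N=J/J^2$. Passing to the limit over $S$, we see that the surjection $\Sym^mN\to J^m/J^{m+1}$ has torsion kernel, and that the conormal sequence
\begin{equation}\label{eqconormal}
0\to\cO_C\xi\to N\to\cO_C\otimes_{\cO_K}\Omega_{\cO_K}\to0
\end{equation}
is exact on the left. This argument does not use completeness of $K$.

(1) Let $p^e$ kill the torsion of $\Omega_{\cO_K}$. By \eqref{eqconormal} it kills the torsion of $N$. Symmetric powers of flat modules are flat, so $p^e$ also kills the torsion of $\Sym^m\Omega_{\cO_K}$ and of $\Sym^mN$, hence that of $J^m/J^{m+1}$. Thus all $J^a/J^b$ have bounded torsion. Exactness of $\ban-$ gives the first claim, and shows $\gr^m=\ban{\Sym^mN}$. For the second claim, apply $\ban-$ to
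\[\Sym^{m-1}N\xrightarrow{\ \xi\ }\Sym^mN\to\cO_C\otimes\Sym^m\Omega_{\cO_K}\to0.\]
Here the first map has torsion kernel, and $t/\xi$ is a unit of $\B_\dR^+$.

(2) Let $\overline N$ be the analogue of $N$ with $\cO_{\overline K}$ in place of $\cO_K$. By \eqref{eqconormal} and Prop.~\ref{propGR}(1), $N$ is the inverse image of $\cO_C\otimes\Omega_{\cO_K}$ in $\overline N$. The element $y_n=\zeta_n^{-1}\otimes[\varepsilon^{1/p^n}]-1$ of $\overline N$ maps to $-\dlog\zeta_n$. So $y_n\in N$, by Prop.~\ref{proparith}. From $(1+y_n)^{p^n}=[\varepsilon]$ we get $[\varepsilon]-1=p^ny_n$ in $N$, for every $n$. Hence $t\in\fil^2$. Then $t^{-1}\in t^{-2}\fil^2$, so the $t$-adic completion defining $\Fil^0\OB_\dR$ is zero.
\end{proof}

\begin{remark}
Suppose $K$ is discretely valued and $t_1,\dots,t_d$ lift a $p$-basis of its residue field. Then $\hO^1_K$ has basis $dt_1,\dots,dt_d$. So $\bigoplus\gr^m$ is the polynomial ring over $C$ on $t$ and the $t_i-[t_i^\flat]$. The same holds for Brinon's ring \cite[Prop.~2.9]{Bri06}. The natural filtered map from his ring to our $\OB_\dR^+$ is therefore an isomorphism, and our rings are those of \cite{Gao}.
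\end{remark}

\emph{From now until the end of \S\ref{subsecbc}, the field $K$ is arithmetic.}

\begin{notation}\label{notalevels}
We record some consequences of Prop.~\ref{propgraded}(1).
\begin{enumerate}
\item For $n<\infty$, $\OB_n$ is the union of the levels $\OB_n^{\le m}=t^{-m}(\fil^m/\fil^{m+n})$. The sequence $0\to\OC(n-1)\to\OB_n\to\OB_{n-1}\to0$ is a union of short exact sequences of levels. Also
\[\OC^{\le m}/\OC^{\le m-1}=C\hot_K\Sigma^m(-m).\]
\item By Hensel's lemma, $\overline K\subset C$ lifts uniquely to a $K$-algebra map $\overline K\to\OB_\dR^+$. So $\OB_n$ is an algebra over both $\B_n$ and $\bS_n$, and its levels are submodules. It is \emph{faithfully flat} over both rings, because $\OB_\infty$ has no $t$-torsion and $\OC\ne0$.
\item For $u\in\cO_K^\times$, choose $u^\flat$ and put $V_u=t^{-1}(u\otimes[u^\flat]^{-1}-1)\in\OC^{\le1}$. This element lifts $t^{-1}\dlog u$, and $gV_u=V_u-\kappa_u(g)$ for $g\in\gi$.
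\end{enumerate}
\end{notation}

\subsection{Connection maps}

\begin{construction}
Put $\omega^q=t^{-q}\hO^q_K=\hO_K^q(-q)$. Extend the de Rham differential of $\cO_K$ to an $\Ainf$-linear differential on $R\otimes_{\cO_K}\bigwedge^\bullet\Omega_{\cO_K}$. It lowers the $J$-adic filtration by at most one. It therefore gives continuous maps $\OB_n^{\le m}\hot\omega^q\to\OB_n^{\le m-1}\hot\omega^{q+1}$ for $m\ge1$. In the union we get a $G_K$-equivariant differential graded $\B_n$-algebra
\[(\OB_n\hot_K\omega^\bullet,\nabla),\qquad n<\infty.\]
The differential kills $t$ and the $\zeta_m$, and sends $f\in K$ to $t\otimes t^{-1}df$. It restricts to a differential on $\bS_n\otimes_K\omega^\bullet$.
\end{construction}

For $w\ge0$, we will also use the complex
\[\mathrm{Kos}_w=[\Sigma^w\to\Sigma^{w-1}\hot\hO_K^1\to\cdots\to\hO_K^w],\qquad x_1\cdots x_m\otimes\eta\mapsto\sum_j\prod_{l\ne j}x_l\otimes x_j\wedge\eta.\]
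Contraction with the Euler vector field is a homotopy between $w$ and $0$, already defined over $\cO_K$. So $\mathrm{Kos}_w$ has a continuous contracting homotopy for $w>0$.

\begin{lemma}\label{lempoincare}
The complex $\OC\hot_K\omega^\bullet$ is a resolution of $C$.
\end{lemma}
\begin{proof}
It is the union of the subcomplexes $\OC^{\le w-\bullet}\hot\omega^\bullet$ for $w\ge0$, where negative levels are zero. By the Leibniz rule, the successive quotients are $C(-w)\hot_K\mathrm{Kos}_w$.
\end{proof}

\subsection{Fontaine modules}

\begin{defn}
For $W\in\Rep_{G_K}(C)$ and $U\in\Rep_{G_K}(\B_\dR^+)$, put
\[D_{\HT,K}(W)=(W\otimes_C\OB_\HT)^{G_K},\qquad D_{\dR,K}(U)=(U\otimes_{\B_\dR^+}\OB_\dR)^{G_K},\]
with the induced grading and filtration. We call $W$ \emph{Hodge--Tate}, resp.\ $U$ \emph{de Rham}, if the $K$-dimension of this space equals the rank of the representation. For $V\in\Rep_{G_K}(\qp)$ we apply this to $V\otimes C$, resp.\ $V\otimes\B_\dR^+$. The same definitions are used for non-arithmetic fields.
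\end{defn}

\section{Sen theory and Tate--Sen decompletion}\label{secsen}

This section treats the groups $\gam$ and $\gi$ in turn. Its main result is that every $C$-representation of $G_K$ is unipotent on $\gi$.

\subsection{Tate--Sen decompletion}

Let $Q$ be an increasing union of $K$-Banach representations of $\gam$. We write $Q_f$ for the union of its finite dimensional $\gam$-stable $K$-subspaces, and call its elements \emph{finite vectors}. Fix a topological generator $\gamma$ of $\Gal(\ki/K_{m_0})$ for some large $m_0$. A finite dimensional $\gamma$-stable subspace is closed, hence stable under an open subgroup, hence contained in $Q_f$.

\begin{prop}\label{propdecomp}
Let $M\in\Rep_\gam(\hki)$.
\begin{enumerate}
\item We have $M_f\in\Rep_\gam(\ki)$ and $M=M_f\otimes_\ki\hki$. For a $K$-Banach space $B$ with trivial action, $(M\hot_KB)_f=M_f\otimes_KB$.
\item Let $0\to M\to Q\to Q''\to0$ be an exact sequence of $K[\gam]$-modules, where $Q$ and $Q''$ are increasing unions of Banach representations. Then $Q_f\to Q''_f$ is surjective.
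\end{enumerate}
\end{prop}
\begin{proof}
Put $\gamma_m=\gamma^{p^{m-m_0}}$. Tate's normalized traces for $\widehat{k_\infty}$, tensored with $K$ using \eqref{eqtensor}, give $K_m$-linear equivariant decompositions $\hki=K_m\oplus X_m$ for large $m$. The projections to $K_m$ are uniformly bounded and converge pointwise to the identity. The operators $\gamma_m-1$ have uniformly bounded inverses on the $X_m$. These are the Tate--Sen conditions for $(\gam,\hki)$. By \cite[Props.~3.1.4, 3.2.6]{BC08}, we have $M=M_l\otimes_{K_l}\hki$ for some $l$ and some $M_l\in\Rep_\gam(K_l)$. Put $M_m=M_l\otimes_{K_l}K_m$, so that
\[M\hot B=(M_m\otimes_KB)\oplus\big((M_l\otimes_{K_l}X_m)\hot B\big).\]
For large $m$, $\gamma_m$ acts on $M_l$ by a matrix close to $1$. Then $\gamma_m-1$, and hence its divisor $\gamma-1$, is bijective on the second summand. For a finite dimensional $K$-representation $D$, the same applies to $\Hom_K(D,M)$, with $\Hom_K(D,M_l)$ in place of $M_l$.

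If $D\subset M\hot B$ is finite dimensional and stable, the inclusion is a $\gamma$-invariant element of $\Hom_K(D,M)\hot B$. So $D\subset M_m\otimes B$ for large $m$. This proves (1).

For (2), let $D\subset Q''$ be finite dimensional and stable, and choose a linear lift $\sigma:D\to Q$. Then $(\gamma-1)\sigma\in\Hom_K(D,M)$. After changing $\sigma$ by an element of $\Hom_K(D,M)$, we have $(\gamma-1)\sigma\in\Hom_K(D,M_m)$ for some $m$. Now $\sigma(D)+M_m$ is finite dimensional and $\gamma$-stable.
\end{proof}

\begin{notation}
Let $N\in\Rep_\gam(\ki)$; for example, $N$ may underlie an object of $\Rep_\gam(\bS_n)$ with $n<\infty$. As $\gam$ is topologically finitely generated, $N$ descends to some $K_m$, so all its vectors are finite. The \emph{Sen operator} $\Theta=\lim_{g\to1}(g-1)/\log\chi(g)$ is $\ki$-linear. Its kernel consists of the vectors with open stabilizer. Galois descent gives
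\begin{equation}\label{eqkertheta}
N^\gam\otimes_K\ki=\ker\Theta.
\end{equation}
\end{notation}

\subsection{On $\gi$-cohomology}

The next result is \cite[Thm.~1.9]{He}, with an explicit exponent. We need the exponent to be independent of $F$, so we give a proof in the appendix.

\begin{prop}\label{propuniform}
Let $F$ be a valuation field containing $\mu_{p^\infty}$, and let $\Lambda_F$ be $\Omega_{\cO_F}$ modulo torsion. For $q\ge0$ and $n\ge1$, there is an $\cO_F$-linear map
\[h^q:\textstyle\bigwedge^q\Lambda_F/p^n\to H^q(G_F,\cO_{\overline F}/p^n),\qquad \dlog u_1\wedge\dots\wedge\dlog u_q\mapsto p^q\kappa_{u_1}\cup\dots\cup\kappa_{u_q}.\]
Its kernel and cokernel are killed by $p^{2q+3}$.
\end{prop}

\begin{cor}\label{corcoh}
Let $B$ be a $K$-Banach space with trivial action.
\begin{enumerate}
\item There is a $\gam$-equivariant isomorphism $H^q(\gi,C\hot_KB)\simeq\hki\hot_K\omega^q\hot_KB$.
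\item $H^q(\gi,\OC\hot_KB)$ is $\hki\hot_KB$ for $q=0$, and is zero for $q>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $F=\hki$. By \eqref{eqtensor}, bounded derivations of $K$ into an $F$-Banach space extend uniquely to $F$. So $\hO_F^1=F\hot_K\hO_K^1$, and hence $\hO_F^q=F\hot_K\hO_K^q$.

(1) The unit ball $B^\circ$ is flat over $\cO_K$, so tensoring with it commutes with the cohomology of $\cO_C/p^n$. Tensor $h^q$ with $B^\circ$ and take derived inverse limits over $n$. The systems on the left have surjective transition maps, and the kernels and cokernels are killed by a fixed power of $p$. So $p^{-q}h^q$ gives the asserted isomorphism. Moreover, the image of the cohomology of a stable lattice is commensurable with the unit ball. Consequently the $\gam$-action, and connecting maps between such groups, are bounded operators. Equivariance can thus be checked on the dense span of the Kummer symbols from $K$. There it follows from $\kappa_u(\sigma^{-1}g\sigma)=\chi(\sigma)^{-1}\kappa_u(g)$.

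(2) Consider the spectral sequence of the filtration by levels. It converges, as the filtration is exhaustive and bounded below. By (1), its first page consists of the spaces $F\hot\Sigma^m\hot\hO_K^q\hot B$, and its differential $d_1$ is bounded and $F$-linear. By Notation~\ref{notalevels}(3),
\[(g-1)(V_{u_1}\cdots V_{u_m})\equiv-\sum_j\kappa_{u_j}(g)\prod_{l\ne j}V_{u_l}\pmod{\OC^{\le m-2}}.\]
So $-d_1$ agrees with the differential of $F\hot\mathrm{Kos}_{m+q}\hot B$ on a dense subspace, hence everywhere. Only the term $m=q=0$ survives.
\end{proof}

\subsection{Unipotence}

\begin{prop}\label{propabelian}
Let $F$ be a valuation field that contains $\mu_{p^\infty}$ and has a countable dense subset. Every continuous cocycle $Z:G_F\to1+p^{29}\Mat_r(\cO_{C_F})$ is cohomologous to a continuous homomorphism $G_F\to1+p^{20}\Mat_r(\cO_F)$ with abelian image.
\end{prop}
\begin{proof}
\textbf{Step 1: a family of characters.} The Banach space $\hO_F^1$ is of countable type, so it has a Schauder basis that is as close to orthogonal as we wish \cite[\S2.7.2]{BGR}. As the value group is dense, we can scale it to get $(\eta_i)_{i\in I}$, with $I\subset\mathbb N$, such that
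\[p\widehat\Lambda_F\subset\widehat{\textstyle\bigoplus}_i\,\cO_F\eta_i\subset\widehat\Lambda_F.\]
Write $\eta_i=\sum_ja_{ij}\dlog u_{ij}$, where $a_{ij}\in\cO_F$ tends to zero with $j$. Put $c_i=p\sum_ja_{ij}\kappa_{u_{ij}}$. This is a continuous homomorphism $G_F\to\cO_F$ that represents $h^1(\eta_i)$. The map $\bigwedge^q(\bigoplus_I\cO_F/p^n)\to\bigwedge^q\Lambda_F/p^n$ is invertible up to $p^q$. So Prop.~\ref{propuniform} gives, for every $n$:
\begin{enumerate}
\item[(i)] $p^9H^1(G_F,\cO_{C_F}/p^n)$ is contained in the $\cO_F$-span of the $c_i$;
\item[(ii)] if a finite sum $\sum_{i>j}b_{ij}\,c_i\cup c_j$ with $b_{ij}\in\cO_F$ is a coboundary modulo $p^n$, then $p^9b_{ij}\in p^n\cO_F$.
\end{enumerate}

\textbf{Step 2: the obstruction.} For $A=(A_i)$ with $A_i\in p^{20}\Mat_r(\cO_F)$ almost all zero, let $E_A(g)=\prod_i\exp(c_i(g)A_i)$, with the factors in increasing order of $i$. Suppose that, for some $N\ge29$,
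\begin{equation}\label{eqinduct}
Z\equiv E_A\quad\text{and}\quad[A_i,A_j]\equiv0\pmod{p^N}.
\end{equation}
This holds initially with $N=29$ and $A=0$.

If $x,y\in p^{20}\Mat_r(\cO_F)$ commute modulo $p^N$, then $e^xe^y-e^ye^x\equiv[x,y]\pmod{p^{N+19}}$. Indeed, $[x^a,y^b]/(a!\,b!)$ is divisible by $p^{N+19(a+b-2)}$ for $a,b\ge1$. Reordering factors therefore gives
\[E_A(g)E_A(g')\equiv E_A(gg')+\sum_{i>j}c_i(g)c_j(g')[A_i,A_j]\pmod{p^{N+19}}.\]
Write $Z=E_A+p^NX$. The identity $Z_{gg'}=Z_g\,g(Z_{g'})$ shows that the additive coboundary of $X$ satisfies
\[\partial X\equiv-\sum_{i>j}p^{-N}[A_i,A_j]\,c_i\cup c_j\pmod{p^{19}}.\]
By (ii), $[A_i,A_j]\equiv0\pmod{p^{N+10}}$. Hence $X$ is a cocycle modulo $p^{10}$.

\textbf{Step 3: the correction.} By (i), there are $A_i'\in\Mat_r(\cO_F)$, almost all zero, and $Y\in\Mat_r(\cO_{C_F})$ such that
\[p^9X\equiv\sum_ic_iA_i'+\partial Y\pmod{p^{10}}.\]
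Put $\widetilde A_i=A_i+p^{N-9}A_i'$, $P=1+p^{N-9}Y$ and $\widetilde Z_g=PZ_g\,g(P)^{-1}$. As $N-9\ge20$, modulo $p^{N+10}$ we have
\[\widetilde Z\equiv Z-p^{N-9}\partial Y,\qquad E_{\widetilde A}\equiv E_A+p^{N-9}\sum_ic_iA_i',\qquad[\widetilde A_i,\widetilde A_j]\equiv0.\]
So $(\widetilde Z,\widetilde A)$ satisfies \eqref{eqinduct} with $N+1$ in place of $N$.

Iterate. The product of the matrices $P$ converges, so $Z$ is cohomologous to the limit of the $E_A$. This limit takes values in $1+p^{20}\Mat_r(\cO_F)$, hence is a homomorphism. Its values commute modulo every $p^N$.
\end{proof}

\begin{theorem}\label{thmunip}
If $W\in\Rep_{G_K}(C)$ is nonzero, then $W^\gi\ne0$.
\end{theorem}
\begin{proof}
\textbf{Step 1: we may assume that $K$ has a countable dense subset.} Let $Z$ be the cocycle of $W$ in some basis. For each $m$, choose a finite Galois extension $K(\alpha_m)/K$ such that $Z\equiv1\pmod{p^m}$ on $G_{K(\alpha_m)}$. The image of $Z$ is compact. So there is a countable subfield $E\subset K$ such that $\overline E$ contains all $\alpha_m$, and the closure of $\overline E$ contains the entries of all $Z_g$. Replace $E$ by $\overline E\cap K$, and let $K'$ be its closure.

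The map $G_K\to\Gal(\overline E/E)$ is surjective, and $\overline E$ is dense in $C_{K'}$. So $G_K\to G_{K'}$ is surjective. Its kernel fixes every $\alpha_m$, so $Z$ is trivial on it. Thus $W$ descends to a $C_{K'}$-representation of $G_{K'}$. The field $K'$ is arithmetic, and it suffices to treat this representation.

\textbf{Step 2: reduction to characters.} By Hilbert 90, we may replace $K$ by a finite extension. We may thus assume $Z\equiv1\pmod{p^{29}}$, and apply Prop.~\ref{propabelian} to $F=\hki$. Commuting matrices can be triangularized over a finite extension of $F$, and by Krasner's lemma this extension comes from a finite extension of $K$. So we may assume that $W|_\gi$ is a successive extension of representations $C(\psi_j)$, with $\psi_j:\gi\to1+p^2\cO_F$.

\textbf{Step 3: the $C(\psi_j)$ are trivial.} An element $\sigma\in G_K$ carries this composition series to another one. Its factors are given by the characters $g\mapsto\sigma(\psi_j(\sigma^{-1}g\sigma))$. By the Jordan--H\"older theorem and Lem.~\ref{lemlog}, $\gam$ permutes the finitely many classes
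\[[\log\psi_j]\in H^1(\gi,C)=\hki\hot_K\hO_K^1(-1).\]
These are finite vectors, so they lie in $\ki\otimes_K\hO_K^1(-1)$ by Prop.~\ref{propdecomp}(1). A small open subgroup then acts on them both trivially and through $\chi^{-1}$. So they are zero, and every $C(\psi_j)$ is trivial by Lem.~\ref{lemlog}.
\end{proof}

\section{$p$-adic Simpson and Riemann--Hilbert correspondences}\label{secRH}

In this section we prove Thm.~\ref{thmintroRH}. The Simpson correspondence is the case $n=1$.

\subsection{The correspondence}

\begin{defn}\label{defMIC}
For $n<\infty$, an object of $\MIC_\gam(\bS_n)$ is some $M\in\Rep_\gam(\bS_n)$ with an additive equivariant map $\nabla:M\to M\otimes_K\omega^1$. We require $\nabla(fx)=f\nabla x+x\nabla f$ for $f\in\bS_n$, and that the extension of $\nabla$ to $M\otimes_K\omega^\bullet$ has square zero. An object of $\MIC_\gam(\bS_\infty)$ is some $M\in\Rep_\gam(\bS_\infty)$ with compatible such structures on the $M/t^n$.
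\end{defn}

\begin{theorem}\label{thmRH}
For $n<\infty$, $U\in\Rep_{G_K}(\B_n)$ and $M\in\MIC_\gam(\bS_n)$, put
\[\cRH(U)=(U\otimes_{\B_n}\OB_n)^\gi,\qquad\RH(U)=\cRH(U)_f,\qquad\UU(M)=(M\otimes_{\bS_n}\OB_n)^{\nabla=0}.\]
For $n=\infty$, take inverse limits.
\begin{enumerate}
\item $\RH(U)$ is an object of $\MIC_\gam(\bS_n)$, and the natural map
\begin{equation}\label{eqperiod}
\RH(U)\otimes_{\bS_n}\OB_n\to U\otimes_{\B_n}\OB_n
\end{equation}
is an isomorphism.
\item $\RH$ and $\UU$ are quasi-inverse tensor equivalences. They preserve ranks and commute with reduction modulo powers of $t$.
\item If $K\into L$ is an embedding of arithmetic fields and $U_L=U\otimes_{\B_n}\B_{n,L}$, then
\[\RH(U)\otimes_{\bS_n}\bS_{n,L}\simeq\RH_L(U_L),\]
compatibly with the $\Gamma_L$-actions and the connections.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n<\infty$. Step 1 will show that $\RH$ commutes with reduction, so the case $n=\infty$ follows by passing to the limit.

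\textbf{Step 1: the period isomorphism.} We prove the following by induction on the length of $U$.
\begin{enumerate}
\item[(a)] $H^q(\gi,U\otimes\OB_n)=0$ for $q>0$. If $n=1$, then $\cRH(U)\in\Rep_\gam(\hki)$.
\item[(b)] The map \eqref{eqperiod} is an isomorphism.
\item[(c)] For each $K$-Banach space $B$ with trivial action, $\RH(U)\otimes_KB\simeq((U\otimes\OB_n\hot B)^\gi)_f$.
\end{enumerate}
If $n=1$ and $U=C\otimes_\hki U^\gi$, these follow from Cor.~\ref{corcoh}(2) and Prop.~\ref{propdecomp}(1).

Otherwise, let $U'=t^{n-1}U$ if $n>1$, and let $U'=C\otimes_\hki U^\gi\subset U$ if $n=1$. Then $U'$ is a $C$-representation, and it is nonzero by Thm.~\ref{thmunip}. The induction hypothesis applies to $U'$ and to $U''=U/U'$. The long exact sequence gives the vanishing in (a), and an exact sequence
\[0\to\cRH(U')\to\cRH(U)\to\cRH(U'')\to0.\]
If $n=1$, then $\cRH(U)$ is finite dimensional over $\hki$. So it lies in one level and the action on it is continuous, which completes (a). By Prop.~\ref{propdecomp}(2),
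\[0\to\RH(U')\to\RH(U)\to\RH(U'')\to0\]
is exact. Now (b) follows from the five lemma and the flatness of $\OB_n$. So does (c), as its right side is left exact in $U$.

By (b) and faithful flatness, $\RH(U)$ is free over $\bS_n$, of the same rank as $U$.

\textbf{Step 2: the connection.} The map $1\otimes\nabla$ on $U\otimes\OB_n$ is equivariant but in general not $K$-linear, so we check that it preserves finite vectors. Let $D\subset\RH(U)$ be a finite dimensional stable subspace with basis $x_i$, and write $\gamma x_i=\sum_ja_{ij}x_j$ with $a_{ij}\in K$. Then
\[\gamma\nabla x_i=\sum_ja_{ij}\nabla x_j+\sum_jx_j\nabla a_{ij}.\]
The $K$-span of the $\nabla x_i$ and the $x_l\nabla a_{ij}$ is finite dimensional and $\gamma$-stable. So the $\nabla x_i$ are finite vectors. Tate twists affect neither $\gi$-invariants nor finite vectors. Hence (c) shows that $\nabla$ maps $\RH(U)$ into $\RH(U)\otimes_K\omega^1$. By (c) for $\hO_K^2$, it is integrable. This proves (1).

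\textbf{Step 3: the inverse functor.} First let $n=1$ and $M\ne0$. We claim $\ker\nabla\ne0$. Write $\nabla=\sum_i\nabla_i\otimes t^{-1}\eta_i$, a finite sum with linearly independent $\eta_i\in\hO_K^1$. The $\nabla_i$ are $\ki$-linear, and equivariance gives $\Theta\nabla_i=\nabla_i(\Theta+1)$. Over $\overline K$, choose an eigenvalue $\lambda$ of $\Theta$ such that $\lambda+1$ is not an eigenvalue. Its eigenvectors are killed by every $\nabla_i$, which proves the claim.

We now show, by induction on the length of $M\in\MIC_\gam(\bS_n)$, that the complex $M\otimes_{\bS_n}(\OB_n\hot\omega^\bullet)$ has no higher cohomology, and that
\begin{equation}\label{eqinverse}
\UU(M)\otimes_{\B_n}\OB_n\xrightarrow{\ \simeq\ }M\otimes_{\bS_n}\OB_n.
\end{equation}
If $n=1$ and $\nabla=0$, this is Lem.~\ref{lempoincare}. Otherwise use the nonzero subobject $M'=t^{n-1}M$ if $n>1$, and $M'=\ker\nabla$ if $n=1$. The long exact sequence gives the vanishing, and shows that $0\to\UU(M')\to\UU(M)\to\UU(M/M')\to0$ is exact. The five lemma gives \eqref{eqinverse}.

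So $\UU(M)$ is free over $\B_n$, of the same rank as $M$. It lies in one level of $M\otimes\OB_n$, and it is closed there because $\nabla$ is continuous. By the open mapping theorem, the induced topology is the usual one. Hence $\UU(M)\in\Rep_{G_K}(\B_n)$. Taking $M=\bS_n$ and comparing lengths gives $(\OB_n)^{\nabla=0}=\B_n$.

\textbf{Step 4: conclusion.} Taking horizontal sections in \eqref{eqperiod} gives $\UU(\RH(U))=U$. The isomorphism \eqref{eqinverse} gives an equivariant horizontal inclusion $M\subset\RH(\UU(M))$, which is an equality by length.

Finally, consider the natural maps
\[\RH(U_1)\otimes\RH(U_2)\to\RH(U_1\otimes U_2),\qquad\RH(U)\otimes_{\bS_n}\bS_{n,L}\to\RH_L(U_L).\]
The second exists because $K$-finite vectors map to $L$-finite vectors. Both respect the actions and the connections. By \eqref{eqperiod}, they become isomorphisms over the faithfully flat algebras $\OB_n$ and $\OB_{n,L}$ respectively. So they are isomorphisms.
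\end{proof}

\section{Hodge--Tate and de Rham rigidity}\label{secrigid}

We now deduce Thm.~\ref{thmrigid} and Thm.~\ref{thmpoints}.

\subsection{Base change for Fontaine modules}\label{subsecbc}

\begin{prop}\label{propbc}
Let $K\into L$ be an embedding of arithmetic fields. For $W\in\Rep_{G_K}(C)$ and $U\in\Rep_{G_K}(\B_\dR^+)$, the natural maps
\[D_{\HT,K}(W)\otimes_KL\to D_{\HT,L}(W_L),\qquad D_{\dR,K}(U)\otimes_KL\to D_{\dR,L}(U_L)\]
are a graded and a filtered isomorphism respectively. Moreover
\[\dim_KD_{\dR,K}(U)\le\dim_KD_{\HT,K}(U/t)\le\operatorname{rank}U.\]
\end{prop}
\begin{proof}
The group $\Gamma_L$ is open in $\gam$. So for $N\in\Rep_\gam(\ki)$, the Sen operator of $N\otimes_\ki L_\infty$ is $\Theta\otimes1$. Then \eqref{eqkertheta} gives
\begin{equation}\label{eqbcN}
N^\gam\otimes_KL=(N\otimes_\ki L_\infty)^{\Gamma_L}.
\end{equation}
Invariant vectors are finite, so $D_{\HT,K}(W)=\bigoplus_j\RH(W)(j)^\gam$. The Hodge--Tate case follows from \eqref{eqbcN} and Thm.~\ref{thmRH}(3). Over $\ki$ the summands become distinct eigenspaces of $\Theta$, which gives the second inequality.

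Let $M=\RH(U)$. In the same way $\Fil^iD_{\dR,K}(U)=(t^iM)^\gam$, and passing to graded pieces gives the first inequality. On $t^jM/t^{j+1}M\simeq M/tM$, the Sen operator is $\Theta+j$. Choose $c$ such that this is invertible for $|j|\ge c$; the same $c$ works over $L$. Then $D_{\dR,K}(U)=\Fil^{-c}D_{\dR,K}(U)$. Also $\Theta$ is bijective on $t^jM$ for $j\ge c$, so
\[\Fil^iD_{\dR,K}(U)=(t^iM/t^jM)^\gam\qquad\text{for }j\ge\max(i,c).\]
Apply \eqref{eqbcN} to $N=t^iM/t^jM$.
\end{proof}

\subsection{Optimality}\label{subsecsharp}

\begin{proof}[\textbf{Proof of Thm.~\ref{thmrigid}}]
Suppose $L$ is arithmetic. Prop.~\ref{propbc} gives (2), (3) and the final assertions. A trivial $C_L$-representation is Hodge--Tate, so (4) follows as well.

Suppose $L$ is not arithmetic. By Prop.~\ref{propgraded}(2), Items (2) and (3) fail for $V=\qp$. For (4), let $V$ be the representation
\begin{equation}\label{eqV}
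g\mapsto\begin{pmatrix}1&\log\chi(g)\\0&1\end{pmatrix}.
\end{equation}
Then $\RH(V\otimes C)=V\otimes\ki$, and its Sen operator is nilpotent and nonzero. So $V$ is not Hodge--Tate, hence not de Rham. But $V\otimes C_L$ is trivial, since $\log\chi$ vanishes in $H^1(G_L,C_L)$ by Prop.~\ref{proparith}.
\end{proof}

De Rham representations can also be described without $\OB_\dR$. The lattice below is the analogue of Scholze's $\mathbb M_0$ in \cite[\S7]{Sch13}.

\begin{prop}\label{proplattice}
Let $K$ be arithmetic. Then $U\in\Rep_{G_K}(\B_\dR^+)$ is de Rham if and only if $U[1/t]$ has a stable $\B_\dR^+$-lattice $U_0$ such that $U_0/tU_0$ is trivial.
\end{prop}
\begin{proof}
The space $D=D_{\dR,K}(U)$ depends only on $U[1/t]$. Given $U_0$, put $M_0=\RH(U_0)$. Then $\Theta=j$ on $t^jM_0/t^{j+1}M_0$. So $D=(M_0/tM_0)^\gam$, which has full dimension.

Conversely, let $U$ be de Rham and $M=\RH(U)$. As $\ki((t))^\gam=K$, the map $D\otimes_K\ki((t))\to M[1/t]$ is injective, hence bijective. By equivariance, $\nabla D\subset D\otimes_K\hO_K^1$. So $M_0=D\otimes_K\ki[[t]]$ is an object of $\MIC_\gam(\bS_\infty)$, and $M_0/t$ is trivial with zero Higgs field. We have $t^aM_0\subset M\subset t^{-a}M_0$ for some $a$. Hence $U_0=\UU(M_0)$ is the required lattice.
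\end{proof}

\begin{remark}\label{remsharp}
The lattice condition makes sense over every valuation field. If one adopts it as the definition of ``de Rham'', then de Rham rigidity along $K\into L$ still holds exactly when $L$ is arithmetic. Indeed, the representation \eqref{eqV} satisfies the condition over every non-arithmetic $L$.
\end{remark}

\subsection{Rigidity at non-classical points}\label{subsecpoints}

\begin{proof}[\textbf{Proof of Thm.~\ref{thmpoints}}]
By \cite[Thm.~3.9]{LZ17}, $D_\dR(\mathbb L)$ is a vector bundle, and it has full rank exactly when $\mathbb L$ is de Rham. So it suffices to compute the fibre. We may assume that $X=\operatorname{Spa}A$ has a toric chart and is geometrically connected over a finite extension $k$ of $\qp$. Put $A_\infty=A\otimes_kk_\infty$. Let $\widetilde X$ be a connected affinoid perfectoid Galois pro-finite \'etale cover that dominates the toric tower and trivializes $\mathbb L$. Put $\mathcal P=\Fil^0\cO\mathbb B_\dR(\widetilde X)$, using the completed period sheaf of \cite{DLLZ}.

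We use the Riemann--Hilbert functor of \cite[Thm.~3.8]{LZ17} in its decompleted form (\cite[\S4.1]{Shi18}, \cite[Prop.~3.5]{Pet23}; see also \cite{GMW}). It provides a finite projective $A_\infty[[t]]$-module $M$ with semi-linear $\Gamma_k$-action and the following properties.
\begin{enumerate}
\item[(a)] Each $M/t^n$ is a union of stable finite $A$-modules.
\item[(b)] There is an equivariant isomorphism $M\otimes\mathcal P\simeq\mathbb L\otimes\mathcal P$, and $D_\dR(\mathbb L)(X)=M[1/t]^{\Gamma_k}$.
\item[(c)] $M[1/t]$ has a connection over $A$ that commutes with the Sen operator $\Theta$.
\item[(d)] The characteristic polynomial of $\Theta$ on $M/t$ has constant coefficients \cite[Thm.~1.1]{Shi18}.
\end{enumerate}

Lift $x$ to a $C_L$-point of $\widetilde X$. This gives $A^\circ\otimes\mathbb A_{\inf}(\widetilde X)\to\cO_L\otimes\mathbf A_{\inf,L}$, compatibly with $\theta$. Completing, we get a $G_L$-equivariant ring map $\mathcal P\to\OB_{\infty,L}$. By (a) and (b), it induces a map
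\[M\otimes_{A_\infty[[t]]}L_\infty[[t]]\to\RH_L(\mathbb L_x\otimes\B^+_{\dR,L}).\]
This is an isomorphism, by (b), \eqref{eqperiod} and faithful flatness.

By (d), there is $c$ such that $\Theta+j$ is invertible on $M/t$ for $|j|\ge c$. Then $\Theta$ has the same kernel and cokernel on $M[1/t]$ as on the finite projective $A_\infty$-module $N=t^{-c}M/t^cM$. By (c), the cokernel is a finitely presented module with a connection. Both descend to some smooth affinoid algebra $A\otimes_kk_m$, so the cokernel is projective. Therefore the kernel commutes with the base change $A_\infty\to L_\infty$. Galois descent and the proof of Prop.~\ref{propbc} now give
\[D_\dR(\mathbb L)(X)\otimes_AL_\infty=\ker(\Theta\mid N\otimes_{A_\infty}L_\infty)=D_{\dR,L}(\mathbb L_x[1/p])\otimes_LL_\infty.\]
Take $\Gamma_L$-invariants.
\end{proof}

\section{Appendix: a uniform bound in Galois cohomology}

The following proof uses He's strategy \cite[1.10]{He} and keeps track of the constants.

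\begin{proof}[Proof of Prop.~\ref{propuniform}]
\textbf{Step 0: the map.} By Prop.~\ref{propGR}, the torsion of $\Omega_{\cO_F}$ is generated by the $\dlog\zeta_m$. It is therefore divisible, and $\Lambda_F/p^n=\Omega_{\cO_F}/p^n$. The discrete $G_F$-module $\Omega_{\cO_{\overline F}}$ is divisible, since $\dlog u=p\dlog u^{1/p}$. Its $p^n$-torsion is free over $\cO_{\overline F}/p^n$, with invariant generator $p(\zeta_1-1)^{-1}\dlog\zeta_{n+1}$. Multiplication by $p^n$ thus has a connecting map
\[\Omega_{\cO_F}/p^n\to H^1(G_F,\cO_{\overline F}/p^n),\qquad\dlog u\mapsto(\zeta_1-1)\kappa_u.\]
Multiply it by $p/(\zeta_1-1)$ to obtain $h^1$. We have $\kappa_u\cup\kappa_u=0$, because this class is inflated from $\zp$. So cup products define $h^q$.

The field $F$ is the filtered union of the closures $F'$ of its finitely generated subextensions over $\qp(\mu_{p^\infty})$, and $G_F=\varprojlim G_{F'}$. Both sides of $h^q$ commute with this limit. So we may assume that $F$ is such a closure. Then $\hO_F^1$ has finite dimension $d$.

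\textbf{Step 1: coordinates.} Fix $\rho>1$ with $\rho^{2^d}<p$. Choose units $u_1,\dots,u_d$ for which the norm of $\dlog u_1\wedge\dots\wedge\dlog u_d$ is within a factor $\rho$ of its supremum. Define derivations $\partial_j$ of $F$ by $dx=\sum_j\partial_j(x)\dlog u_j$ in $\hO_F^1$. By Cramer's rule, $|\partial_jx|\le\rho$ on $\cO_F$. Scaling by elements of $\qp(\mu_{p^\infty})$ gives $|\partial_jx|\le\rho|x|$ on $F$. Extend $\partial_j$ to $\overline F$.

\textbf{Step 2: the Kummer tower.} Fix $m$, and put $s_j=u_j^{1/p^m}$, $E_j=F(s_1,\dots,s_j)$ and $\rho_j=\rho^{2^j-1}$. We claim that $[E_j:F]=p^{mj}$, and that the coefficients of any $y\in E_j$ in the monomial basis have absolute value at most $\rho_j|y|$.

Assume this for $j-1$, and put $\rho'=\rho\rho_{j-1}<p$. The derivation $\partial_j$ kills $s_1,\dots,s_{j-1}$, so $|\partial_jy|\le\rho'|y|$ on $E_{j-1}$. If $a$ kills $\Omega_{\cO_{E_j}/\cO_{E_{j-1}}}$, then $a\,ds_j\in\cO_{E_j}d\cO_{E_{j-1}}$. Since $\partial_js_j=p^{-m}s_j$, this gives $|a|\le\rho'|p^m|$. Now apply Lem.~\ref{lemdiff}(2), recalling that the value groups are dense. Its first assertion, for $y\in E_{j-1}$, shows that the integer $[E_j:E_{j-1}]$ has absolute value at most $\rho'|p^m|$. So this degree is $p^m$. Its second assertion bounds the coefficients of $y\in E_j$ over $E_{j-1}$ by $\rho'|y|$. As $\rho'\rho_{j-1}=\rho_j$, the claim follows.

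Let $E=F(u_1^{1/p^\infty},\dots,u_d^{1/p^\infty})$. We conclude that the $\kappa_{u_j}$ identify $\Delta=\Gal(E/F)$ with $\mathbb Z_p^d$, and that
\[p\cO_E\subset P\subset\cO_E,\qquad\text{where }P=\bigoplus_{\alpha\in(\mathbb Z[1/p]\cap[0,1))^d}\cO_Fu^\alpha.\]

\textbf{Step 3: $\Omega_{\cO_{\overline F}/\cO_E}=0$.} The submodule $\cO_{\overline F}\,d\cO_E$ of $\Omega_{\cO_{\overline F}}$ contains the torsion. Modulo torsion, $\Omega_{\cO_{\overline F}}$ is $\overline F\otimes_F\Omega_{F/\qp}$, because it is divisible. The image of the submodule contains each line $\overline F\dlog u_j$. It also contains the $\overline F$-span of the kernel of $\Omega_{F/\qp}\to\hO_F^1$, because this kernel is the $F$-subspace $\bigcap_mp^m\Lambda_F$ of $\Lambda_F$. These subspaces span $\overline F\otimes_F\Omega_{F/\qp}$.

\textbf{Step 4: cohomology.} Let $\phi$ be the composite
\begin{align*}
\textstyle\bigwedge^q(\cO_F/p^n)^d=H^q(\Delta,\cO_F/p^n)&\to H^q(\Delta,P/p^n)\\
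&\to H^q(\Delta,\cO_E/p^n)\to H^q(G_F,\cO_{\overline F}/p^n).
\end{align*}
Each arrow has kernel and cokernel killed by $p$. For the first, note that if $\alpha\ne0$, then some element of the abelian group $\Delta$ acts on $u^\alpha$ by $\zeta_1$; so $\zeta_1-1$ kills the cohomology of that summand. For the second, use Step 2. For the third, use Step 3, Prop.~\ref{propGR}(3) and the Hochschild--Serre spectral sequence. Thus $p^3$ kills the kernel and cokernel of $\phi$.

Let $\iota:\bigwedge^q(\cO_F/p^n)^d\to\bigwedge^q\Lambda_F/p^n$ be given by the $\dlog u_j$. By Step 1, $p^q$ kills its cokernel. Also $h^q\iota=p^q\phi$. So $p^{q+3}$ kills the cokernel of $h^q$. If $h^q(x)=0$, write $p^qx=\iota(y)$. Then $p^{q+3}y=0$, and hence $p^{2q+3}x=0$.
\end{proof}

\end{document}
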